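\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{A Short Proof of Stable Phase Retrieval\\ in a Shift-Invariant Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Cheng, Sun and Wang proved that their MEPS algorithm stably recovers a
real-valued signal in a shift-invariant space, up to a sign, from noisy
phaseless samples whose rate is close to the support length of the generator.
We give a short proof of this theorem for the same algorithm and threshold.
Each extension step of the algorithm uses only the signs of a predicted sample
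vector. We observe that the part of the prediction error that grows with the
unknown coefficient is a positive scalar factor, which cannot change a sign.
This reduces the analysis to one elementary lemma. It also removes a hypothesis
on the growth of the coefficients and makes the error constant independent of
the signal.
\end{abstract}

\section{Introduction}

Many measuring devices in optics and signal processing record intensities only
(\cite{GS72,F82}). Phase retrieval is the task of recovering a signal from such
data with the help of a model for the signal.

For a vector ${\bf x}\in\R^d$ and measurements $|{\bf A}{\bf x}|$, the problem
is well understood. Uniqueness up to a sign is equivalent to the complement
property of the rows of ${\bf A}$ (\cite{BCE06}), and quantitative forms of
that property govern stability (\cite{BCMN14,BW15}).

New phenomena appear in infinite dimensions. Thakur showed in \cite{T11} that
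unsigned samples of sufficiently high rate determine a real bandlimited signal
up to a sign. On the other hand, Cahill, Casazza and Daubechies showed in
\cite{CCD16} that phase retrieval by frames in an infinite-dimensional Hilbert
space is never uniformly stable.

The model in this paper is the shift-invariant space
\begin{equation}
V(\phi)=\Big\{\sum_{k\in\Z}c(k)\phi(\cdot-k):\ c(k)\in\R\Big\},
\end{equation}
where $\phi$ is real, continuous and supported in $[0,N]$. Chen, Cheng, Sun and
Wang characterized in \cite{CCSW16} the signals of $V(\phi)$ that can be
retrieved. They also introduced the MEPS algorithm (minimization, extension,
phase adjustment, sewing), which works at sampling rate $N+(N-1)/L$ for any odd
$L\ge1$. Later, W.~Sun described all phaseless sampling sets for spline spaces
\cite{S17}, and Li and W.~Sun treated random samples of causal signals
\cite{LS19}. Stability in higher dimensions and in more general spaces was
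obtained in \cite{CJS17,CS18,CDDL20}. Those three papers join local problems
that are each phase retrievable, which in the present setting corresponds to
$L=1$. For $L\ge3$, some unit intervals carry only $N$ samples for $N$
coefficients, and errors must be followed through a nonlinear recursion.

\subsection{Contribution}

We reprove the main quantitative result of \cite{CCSW16}, the stability theorem
\cite[Theorem IV.1]{CCSW16}, for every odd $L$. It is stated below with its
original constants as Corollary \ref{original.cor}, and it follows from the
stronger Theorem \ref{stable.thm}. The only earlier proof known to us is the one
in \cite[Appendix E]{CCSW16}. We compare with, and follow the numbering of, the
arXiv version of March 2016.

Most of that proof concerns one extension step. The step computes a prediction
$d$ of the next coefficient $t$, reads off from it the signs of $N$ samples, and
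solves a linear system. In \cite{CCSW16}, $|d-t|$ is bounded by perturbing the
numerator and the denominator of a quotient of determinants, and the samples are
then divided into large and small ones. The bound deteriorates as $|t|$ grows,
so a growth constant $M_f$ of the signal must be assumed finite.

We do not estimate $|d-t|$. Instead we use an exact identity
\begin{equation}\label{idea.eq}
d=\lambda t+\rho,
\end{equation}
in which $\lambda$ is close to $1$, $\rho$ is small, and neither depends on $t$.
Dividing the predicted samples by $\lambda$ preserves their signs and cancels
$t$ from their error. One triangle inequality then covers all samples, whether
or not their signs were predicted correctly. The resulting Lemma
\ref{extension.lem} serves both directions of the extension, and $M_f$ never
appears.

The algorithm, and the plan of estimating each block before aligning the signs
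of the blocks, are due to \cite{CCSW16}. So is Lemma \ref{minimization.lem},
whose pigeonhole argument goes back to \cite{BCE06,BCMN14,BW15}. Inequality
\eqref{projection.eq} is the familiar nearest-point property behind error
reduction \cite{GS72,F82}. The new ingredient is \eqref{idea.eq} together with
the cancellation of $\lambda$. We also give a short joint proof of the two
noiseless sampling theorems \cite[Theorems II.6 and III.4]{CCSW16}. No result of
the papers cited above is used without proof.

\subsection{Organization}

Section \ref{phase.sec} fixes the assumptions and treats exact samples. Section
\ref{stable.sec} describes the MEPS algorithm and states the stability theorem.
The proofs occupy Appendices \ref{unique.app}--\ref{original.app}. Appendix
\ref{stable.app}, which contains the main argument, can be read independently of
Appendix \ref{unique.app}.

\section{Nonseparability and phaseless oversampling}\label{phase.sec}

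In this section, we describe the sampling sets and the signals that exact
phaseless samples determine. Throughout, $\|\cdot\|$ is the Euclidean norm or
the operator norm. Intervals of indices consist of integers.

Let $N\ge2$, and let $\phi$ be a real continuous function vanishing outside
$[0,N]$. Let $X\subset(0,1)$ consist of $2N-1$ points. We assume that
\begin{equation}
\Phi=\big(\phi(x+n)\big)_{x\in X,\ 0\le n\le N-1}
\end{equation}
has \emph{full spark}, that is, all its $N\times N$ submatrices are invertible.
Let $\beta$ be the largest norm of their inverses; it is written
$\|(\Phi_N)^{-1}\|$ in \cite{CCSW16}. Fix $N$-point subsets $\Gamma,\Gamma^*$ of
$X$ with
\begin{equation}\label{mu.def}
\mu:=\min\Big\{\min_{\gamma\in\Gamma}|\phi(\gamma)|,\
\min_{\gamma\in\Gamma^*}|\phi(\gamma+N-1)|\Big\}>0 .
\end{equation}
Such subsets exist, since a column of $\Phi$ has at most $N-1$ zeros. For the
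B-spline of order $N$, every choice of $X,\Gamma,\Gamma^*$ is admissible.

For $f=\sum_k c(k)\phi(\cdot-k)$ and $p\in\Z$, we have
\begin{equation}\label{window.eq}
\big(f(x+p)\big)_{x\in X}=\Phi{\bf c}_p,\qquad
{\bf c}_p:=\big(c(p-n)\big)_{0\le n\le N-1}.
\end{equation}
In particular, $f$ determines $c$. Put $K_-=\inf\{k:c(k)\ne0\}$ and
$K_+=\sup\{k:c(k)\ne0\}$, which may be infinite. The signal $f$ is
\emph{separable} if $f=f_1+f_2$ with nonzero $f_1,f_2\in V(\phi)$ and
$f_1f_2=0$. We say that $f$ is \emph{determined on} $Y\subset\R$ if $\pm f$ are
the only signals $g\in V(\phi)$ with $|g|=|f|$ on $Y$. The set
\[
Y_\infty=X\cup\bigcup_{l\ge1}\big((\Gamma+l)\cup(\Gamma^*-l)\big)
\]
has sampling rate $N$. The next theorem combines
\cite[Theorems II.6 and III.4]{CCSW16}.

\begin{theorem}\label{unique.thm}
For a nonzero $f\in V(\phi)$ and $k_0\in\Z$, the following are equivalent.
\begin{itemize}
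\item[(i)] $f$ is nonseparable.
\item[(ii)] $c$ has a nonzero entry in $[k,k+N-2]$ whenever $K_--N+1<k<K_++1$.
\item[(iii)] $f$ is determined on $X+\Z$.
\item[(iv)] $f$ is determined on $Y_\infty+k_0$.
\end{itemize}
\end{theorem}

In the presence of noise, condition (ii) is quantified by
\begin{equation}\label{sf.def}
S_f=\inf_{K_--N+1<k<K_++1}\ \sum_{l=0}^{N-2}|c(k+l)|^2,
\end{equation}
with $S_f=\infty$ for $f=0$.

\section{Stability of phase retrieval}\label{stable.sec}

In this section, we recall the MEPS algorithm in vector form and state its error
bound. Let $L=2r+1$ with an integer $r\ge0$, and set
\[
Y_L=\Big(X\cup\bigcup_{l=1}^{r}\big((\Gamma+l)\cup(\Gamma^*-l)\big)\Big)+L\Z .
\]
The data are
\begin{equation}
z_\epsilon(y)=|f(y)|^2+\epsilon(y),\quad y\in Y_L,
\end{equation}
and $|\epsilon|=\sup_{y\in Y_L}|\epsilon(y)|$. The algorithm takes square roots,
so the data are understood to be nonnegative. Replacing a negative datum by zero
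only reduces the noise.

Products, quotients, square roots, absolute values and signs of vectors are
taken entrywise, and $\sgn0=0$. Fix a threshold $M_0\ge0$.

\smallskip
\emph{The extension rule.} The input consists of an invertible $N\times N$
matrix $G=[\,a\ \ H\,]$ whose first column $a$ has no zero entry, a vector
$\hat w\in\R^{N-1}$, and data $z\in[0,\infty)^N$. Put
\begin{equation}\label{b.def}
\hat\alpha=H\hat w,\qquad
b=\hat\alpha-\frac{\langle\hat\alpha,a\rangle}{\|a\|^2}\,a .
\end{equation}
If $\|b\|^2\le M_0$, the output is
\begin{equation}\label{small.def}
\hat v=\Big(\frac{\langle|a|,\sqrt z\rangle}{\|a\|^2},\ \hat w\Big).
\end{equation}
If $\|b\|^2>M_0$, the output is
\begin{equation}\label{large.def}
\hat v=G^{-1}\big(\sgn(da+\hat\alpha)\sqrt z\big),\qquad\text{where}\quad
d=\frac{\langle b,(z-\hat\alpha^2)/a\rangle}{2\|b\|^2}.
\end{equation}

\emph{The MEPS algorithm.} For each $j\in\Z$, steps 1--3 build a sequence
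$\hat c_j$, which is initially zero.
\begin{enumerate}
\item \emph{Minimization.} Let $(\hat c_j(jL-n))_{0\le n\le N-1}$ be a minimizer
of $\big\||\Phi v|-\sqrt{z_\epsilon(X+jL)}\big\|$ over $v\in\R^N$.
\item \emph{Forward extension.} For $p=jL+1,\ldots,jL+r$ in turn, apply the rule
with $z=z_\epsilon(\Gamma+p)$ and
\[
a=(\phi(\gamma))_{\gamma\in\Gamma},\quad
H=(\phi(\gamma+n))_{\gamma\in\Gamma,\ 1\le n\le N-1},\quad
\hat w=(\hat c_j(p-n))_{1\le n\le N-1}.
\]
Overwrite $(\hat c_j(p),\hat w)$ by $\hat v$.
\item \emph{Backward extension.} For $p=jL-1,\ldots,jL-r$ in turn, apply the
rule with $z=z_\epsilon(\Gamma^*+p)$ and
\[
a=(\phi(\gamma+N-1))_{\gamma\in\Gamma^*},\quad
H=(\phi(\gamma+n))_{\gamma\in\Gamma^*,\ 0\le n\le N-2},\quad
\hat w=(\hat c_j(p-n))_{0\le n\le N-2}.
\]
Overwrite $(\hat c_j(p-N+1),\hat w)$ by $\hat v$.
\item \emph{Phase adjustment.} Choose $s_j\in\{-1,1\}$ such that
$\langle s_j\hat c_j,s_{j+1}\hat c_{j+1}\rangle\ge0$ for all $j$.
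\item \emph{Sewing.} Set $c_\epsilon(k)=s_j\hat c_j(k)$ for $|k-jL|\le r$.
\end{enumerate}
A minimizer in step 1 exists because $\Phi$ is injective, and signs as in step 4
can be chosen recursively. Our results hold for all such choices.

\begin{remark}
This is the algorithm of \cite[Section IV]{CCSW16}. Expanding the $2\times2$
determinants that define its auxiliary functions gives
$h_1(\hat\alpha)=\|b\|^2$ and $h_2(\hat\alpha,\eta)=\langle b,\eta/a\rangle$, and
likewise for $h_1^*$ and $h_2^*$. We have corrected two misprints in the backward
step there. Some data are printed at the points $\gamma_n^{**}+k'L-l'$, which
need not lie in $Y_L$, in place of $\gamma_n^*+k'L-l'$. Also, the formula for the
signs carries the label of the forward iterate in place of the current one.
\end{remark}

The amplification of the error in one extension step turns out to be at most
\begin{equation}\label{kappa.def}
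\kappa=11\,\|\Phi\|^3\beta^2/\mu,
\end{equation}
whatever the signal is.

\begin{theorem}\label{stable.thm}
Let $\phi,X,\Gamma,\Gamma^*$ be as in Section \ref{phase.sec}, let
$f=\sum_kc(k)\phi(\cdot-k)$, and let $S$ be a real number with $0<S\le S_f$. Run
the MEPS algorithm with $M_0=S/(4\beta^2)$. If
\begin{equation}\label{noise.eq}
|\epsilon|\le\frac{S}{2^7N\|\Phi\|^2\beta^4\kappa^{2N+L-3}},
\end{equation}
then there is $\delta\in\{-1,1\}$ such that
\begin{equation}\label{error.eq}
|c_\epsilon(k)-\delta c(k)|\le\beta\,\kappa^{N-1+(L-1)/2}\sqrt{8N|\epsilon|}
\qquad\text{for all }k\in\Z .
\end{equation}
\end{theorem}

The theorem of \cite{CCSW16} is phrased in terms of two further constants,
defined for $f\ne0$ by
\[
M_f=\sup_{K_--N+1<k<K_++1}
\frac{\sum_{l=-1}^{N-1}|c(k+l)|^2}{\sum_{l=0}^{N-2}|c(k+l)|^2},\qquad
C_{f,\phi}=\frac{2^8\|\Phi\|^4\beta^3M_f}{\mu}.
\]

\begin{corollary}[{\cite[Theorem IV.1]{CCSW16}}]\label{original.cor}
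Let $f\in V(\phi)$ be a nonzero nonseparable signal with $S_f>0$ and
$M_f<\infty$. Run the MEPS algorithm with $M_0=S_f/(4\beta^2)$. If
\[
|\epsilon|\le\frac{S_f}{2^7N^3\beta^2(C_{f,\phi})^{4N+L-5}},
\]
then there is $\delta\in\{-1,1\}$ such that
\[
|c_\epsilon(k)-\delta c(k)|\le N\beta\,(C_{f,\phi})^{N-1+(L-1)/2}\sqrt{8|\epsilon|}
\qquad\text{for all }k\in\Z .
\]
\end{corollary}

Theorem \ref{stable.thm} is strictly stronger than the corollary. It applies to
$c(k)=|k|!$, for which $S_f\ge1$ and $M_f=\infty$. The difference is also visible
for bounded signals. If $c(0)=R\ge1$ and $c(k)=1$ otherwise, then $S_f=N-1$ and
$M_f\ge R^2/(N-1)$. The noise level allowed by the corollary tends to zero as
$R\to\infty$, whereas \eqref{noise.eq} and \eqref{error.eq} do not depend on $R$.

\section{Conclusions}

The extension step of the MEPS algorithm needs its predicted samples to be
accurate only up to a positive factor. This observation gives a short proof of
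stability, in which the signal enters only through a lower bound for $S_f$. As in
\cite{CCSW16}, the constants are exponential in $L$. We do not address whether
that dependence is necessary.

\appendices

\section{Proof of Theorem \ref{unique.thm}}\label{unique.app}

(iv)$\Rightarrow$(iii): This holds because $Y_\infty+k_0\subset X+\Z$.

(iii)$\Rightarrow$(i): If $f=f_1+f_2$ is a separation, then $f_1-f_2\ne\pm f$ has
the same magnitude as $f$.

(i)$\Rightarrow$(ii): Suppose that (ii) fails at $k$. Then
$\sum_{n<k}c(n)\phi(\cdot-n)$ and $\sum_{n\ge k+N-1}c(n)\phi(\cdot-n)$ are nonzero
and add up to $f$. They vanish on $[k+N-1,\infty)$ and $(-\infty,k+N-1]$
respectively, so $f$ is separable.

(ii)$\Rightarrow$(iv): Let $g=\sum_kc'(k)\phi(\cdot-k)$ satisfy $|g|=|f|$ on
$Y_\infty+k_0$. At each point of this set, one of $g\pm f$ vanishes. We claim that
for every $p$ there is a sign $\delta_p$ with ${\bf c}'_p=\delta_p{\bf c}_p$.

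One of $g\pm f$ vanishes at $N$ of the $2N-1$ points of $X+k_0$, so the claim for
$p=k_0$ follows from \eqref{window.eq} and full spark. Let $p>k_0$, and suppose
that the claim holds for $p-1$ with the sign $\delta$. Then
\[
(g-\delta f)(\gamma+p)=\big(c'(p)-\delta c(p)\big)\phi(\gamma),\qquad\gamma\in\Gamma .
\]
If $c'(p)=\delta c(p)$, take $\delta_p=\delta$. Otherwise $g-\delta f$ has no zero
on $\Gamma+p$ by \eqref{mu.def}. Hence $g+\delta f$ vanishes on $\Gamma+p$, and we
may take $\delta_p=-\delta$. For $p<k_0$, pass from $p+1$ to $p$ in the same way,
with the right side above replaced by $(c'-\delta c)(p-N+1)\,\phi(\gamma+N-1)$,
$\gamma\in\Gamma^*$. This proves the claim.

For $K_-\le p<K_++N-1$, the vectors ${\bf c}_p$ and ${\bf c}_{p+1}$ share a nonzero
coefficient by (ii), so $\delta_p=\delta_{p+1}$. For $p<K_-$ or $p>K_++N-1$, we have
${\bf c}'_p={\bf c}_p=0$. Thus $g=\pm f$. \qed

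\section{Proof of Theorem \ref{stable.thm}}\label{stable.app}

Dividing $\phi$ by $\|\Phi\|$, and the data by $\|\Phi\|^2$, changes neither the
output of the algorithm nor \eqref{kappa.def}--\eqref{error.eq}. We therefore
assume that $\|\Phi\|=1$, so that $\mu\le1\le\beta$ and $\kappa=11\beta^2/\mu$. Put
\[
\sigma=\sqrt S,\qquad e_0=\beta\sqrt{8N|\epsilon|},\qquad E=\kappa^{N-1+r}e_0 .
\]
Then $\sqrt{M_0}=\sigma/(2\beta)$, the hypothesis \eqref{noise.eq} says that
$E\le\sigma/(4\beta)$, and the bound to be proved is $E$. For every sampling point
$x$,
\begin{equation}\label{root.eq}
\big|\sqrt{z_\epsilon(x)}-|f(x)|\big|\le\sqrt{|\epsilon|}.
\end{equation}

We need one lemma for the minimization and one for the extension.

\begin{lemma}\label{minimization.lem}
The minimizer $\hat v$ in step 1 satisfies $\|\hat v-\delta_j{\bf c}_{jL}\|\le e_0$
for some $\delta_j\in\{-1,1\}$.
\end{lemma}

\begin{proof}
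Let $v={\bf c}_{jL}$. By \eqref{root.eq}, the objective is at most
$\sqrt{2N|\epsilon|}$ at $v$, and hence at $\hat v$. So
$\big\||\Phi\hat v|-|\Phi v|\big\|\le\sqrt{8N|\epsilon|}$. For one of the two signs
$\delta_j$, at least $N$ of the $2N-1$ entries of $\delta_j(\Phi\hat v)(\Phi v)$ are
nonnegative. In those rows,
$|\Phi(\hat v-\delta_jv)|=\big||\Phi\hat v|-|\Phi v|\big|$. Inverting $N$ of these
rows gives the result.
\end{proof}

In steps 2 and 3, $G$ is a submatrix of $\Phi$ up to the order of its columns. Thus
$\|G\|\le1$, $\|G^{-1}\|\le\beta$, and the entries of $a$ have modulus at least
$\mu$.

\begin{lemma}\label{extension.lem}
Let $G=[\,a\ \ H\,]$ be as in step 2 or 3. Let $v=(t,w)\in\R\times\R^{N-1}$ satisfy
\begin{equation}\label{alternative.eq}
\text{either}\quad w=0\ \text{and}\ t\ge0,\qquad\text{or}\quad\|w\|\ge\sigma .
\end{equation}
Let $y=Gv$ and $z=y^2+\nu\ge0$, where $\|\nu\|_\infty\le|\epsilon|$. If
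$\|\hat w-w\|\le e$ and $\sqrt{N|\epsilon|}\le e\le\sigma/(4\beta)$, then the output
of the extension rule satisfies
\[
\|\hat v-v\|\le10\beta^2e/\mu .
\]
\end{lemma}

\begin{proof}
Put $\alpha=Hw$, so that $y=ta+\alpha$. The hypotheses give
\[
\|\hat\alpha-\alpha\|\le e,\qquad\big\|\sqrt z-|y|\big\|\le e,\qquad\|\nu\|\le e^2 .
\]
The vector $b$ is the orthogonal projection of $\hat\alpha$ onto $a^\perp$, and it
equals $G(\tau,\hat w)$ for some $\tau\in\R$. Hence
\begin{equation}\label{b.eq}
\|b\|\le\|\hat\alpha\|\le\|\hat w\|\le\beta\|b\| .
\end{equation}

\emph{Case 1: $w=0$ and $t\ge0$.} Here $\|b\|\le e<\sqrt{M_0}$, so
\eqref{small.def} is used. Since $|y|=t|a|$, the first entry of $\hat v-v$ is
$\langle|a|,\sqrt z-|y|\rangle/\|a\|^2$, of modulus at most $e/\mu$. So
$\|\hat v-v\|\le2e/\mu$.

\emph{Case 2: $\|w\|\ge\sigma$.} By \eqref{b.eq},
$\|b\|\ge(\sigma-e)/\beta\ge3\sigma/(4\beta)$. So $\|b\|\ge3e$, and
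\eqref{large.def} is used. Take the inner product of
\[
\frac{z-\hat\alpha^2}{a}=t^2a+2t\alpha+\frac{\alpha^2-\hat\alpha^2+\nu}{a}
\]
with $b$. As $b\perp a$, we obtain
\[
d=\lambda t+\rho,\qquad
\lambda=\frac{\langle b,\alpha\rangle}{\|b\|^2},\qquad
\rho=\frac{\langle b,(\alpha^2-\hat\alpha^2+\nu)/a\rangle}{2\|b\|^2}.
\]
We have $\langle b,\hat\alpha\rangle=\|b\|^2$ and
$\|\alpha^2-\hat\alpha^2\|\le e(2\|\hat\alpha\|+e)$. With \eqref{b.eq}, these give
\[
|\lambda-1|\le\frac{e}{\|b\|}\le\frac13,\qquad
|\rho|\le\frac{e\|\hat\alpha\|+e^2}{\mu\|b\|}\le\frac{4\beta e}{3\mu}.
\]
Since $\lambda>0$, the vector $u=(da+\hat\alpha)/\lambda$ has the same signs as
$da+\hat\alpha$. In $u-y$ the term $ta$ cancels, and so
\[
\|u-y\|=\Big\|\hat\alpha-\alpha+\frac{(1-\lambda)\hat\alpha+\rho a}{\lambda}\Big\|
\le e+\frac32\Big(\beta e+\frac{4\beta e}{3\mu}\Big)\le\frac{9\beta e}{2\mu}.
\]
Finally, $G\hat v=\sgn(u)\sqrt z$ and $u=\sgn(u)|u|$, whence
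\begin{equation}\label{projection.eq}
\|G\hat v-u\|\le\big\|\sqrt z-|u|\big\|\le e+\|u-y\| .
\end{equation}
Thus $\|G\hat v-Gv\|\le e+2\|u-y\|\le10\beta e/\mu$, and $\|G^{-1}\|\le\beta$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable.thm}]
By \eqref{sf.def}, for every $k\in\Z$,
\begin{equation}\label{gap.eq}
\big\|c|_{[k,k+N-2]}\big\|\ge\sigma,\quad\text{or}\quad
c=0\text{ on }(-\infty,k+N-2],\quad\text{or}\quad c=0\text{ on }[k,\infty).
\end{equation}

\emph{The sign of a block.} Fix $j$, put $J=[jL-N+1,jL]$, and take $\delta_j$ from
Lemma \ref{minimization.lem}. If $jL<K_-<\infty$ or $-\infty<K_+\le jL-N$, then $c$
vanishes on $J$ and both signs satisfy that lemma. In these two mutually exclusive
cases, choose $\delta_j=\sgn c(K_-)$ and $\delta_j=\sgn c(K_+)$ respectively.

Each extension step reads $N-1$ consecutive entries of $\hat c_j$ and adds one new
index. Let $w$ and $t$ be the corresponding entries of $\delta_jc$. By
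\eqref{window.eq}, the noiseless data of the step are $(G(t,w))^2$. If
$\|w\|<\sigma$, then \eqref{gap.eq} shows that $w=0$. It also shows that $t=0$
unless the new index is $K_-$ in a forward step or $K_+$ in a backward step, and
then $t>0$ by the choice of $\delta_j$. So \eqref{alternative.eq} holds at every
step.

\emph{The error on a block.} Write $\err(I)=\|(\hat c_j-\delta_jc)|_I\|$ for the
current value of $\hat c_j$. Suppose that before some step $\err(I)\le e$, where
$e_0\le e\le E$ and $I$ contains the $N-1$ indices read. By Lemma
\ref{extension.lem}, after the step the error on $I$ together with the new index is
at most $e+10\beta^2e/\mu\le\kappa e$. Starting from Lemma \ref{minimization.lem},
we get
\[
\err([jL-N+1,\,jL+l])\le\kappa^le_0\quad\text{after $l$ forward steps},\ 0\le l\le r .
\]
Only the first $N-1$ forward steps alter entries in $J$. So the backward extension
starts with $\err(J)\le\kappa^{N-1}e_0$, and
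\[
\err([jL-N+1-l,\,jL])\le\kappa^{N-1+l}e_0\quad\text{after $l$ backward steps},\ 0\le l\le r .
\]
Backward steps leave the entries beyond $jL$ unchanged. The final sequence
$\hat c_j$ is therefore supported in $I_j=[jL-r-N+1,\,jL+r]$ and satisfies
\begin{equation}\label{block.eq}
\max_{k\in I_j}|\hat c_j(k)-\delta_jc(k)|\le E,\qquad
\err(I_j)\le\sqrt2E<\sigma/2 .
\end{equation}

\emph{Joining the blocks.} Call $j$ active if $c$ has a nonzero entry in $I_j$. Let
$j'\le j<j''$, where $j'$ and $j''$ are active. The intersection $I_j\cap I_{j+1}$
has the form $[k,k+N-2]$, with $I_{j'}\subset(-\infty,k+N-2]$ and
$I_{j''}\subset[k,\infty)$. Let $w,\xi,\xi'$ be the restrictions of
$c,\ \delta_j\hat c_j,\ \delta_{j+1}\hat c_{j+1}$ to this intersection. By
\eqref{gap.eq}, $\|w\|\ge\sigma$. By \eqref{block.eq}, both $\xi$ and $\xi'$ are at
distance less than $\|w\|/2$ from $w$. Hence $\|\xi-\xi'\|<\|w\|<\|\xi+\xi'\|$, and
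\[
\langle\delta_j\hat c_j,\delta_{j+1}\hat c_{j+1}\rangle=\langle\xi,\xi'\rangle>0 .
\]
Step 4 then forces $s_j\delta_j=s_{j+1}\delta_{j+1}$. Consequently there is a sign
$\delta$ with $s_j\delta_j=\delta$ for all active $j$.

Now let $|k-jL|\le r$. Either $j$ is active or $c(k)=0$, and in both cases
$\delta c(k)=s_j\delta_jc(k)$. By \eqref{block.eq},
\[
|c_\epsilon(k)-\delta c(k)|=|\hat c_j(k)-\delta_jc(k)|\le E .\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{original.cor}}\label{original.app}

Write $C=C_{f,\phi}$. Since $M_f\ge1$, $\|\Phi\|\beta\ge1$ and $\|\Phi\|\ge\mu$, we
have $C\ge\kappa$ and $C\ge\|\Phi\|\beta\ge1$. As $N\ge2$,
\[
N^3\beta^2C^{4N+L-5}\ge N\beta^2C^2\,C^{2N+L-3}\ge N\|\Phi\|^2\beta^4\kappa^{2N+L-3}.
\]
So \eqref{noise.eq} holds with $S=S_f$. The bound \eqref{error.eq} implies the
stated one, because $\kappa\le C$ and $\sqrt N\le N$. \qed

\end{document}
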